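\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}

\title{\bf The Multiplicity of the Chow-Lam Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
The Chow-Lam degree of a subvariety of $\Gr(k,n)$ can be a proper multiple of the degree of its Chow-Lam form. We classify the exceptions for $k=2$. In general, we bound the ratio in terms of $k$ alone, provided the variety is a component of the scheme recovered from its form. Among generically reduced components, the largest ratio is $2^{\Theta(k^2)}$. The bounds hold for subvarieties of any dimension. They extend Landsberg's theorem on lines through a general point to linear spaces and Grassmannians.
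\end{abstract}

\section{Introduction}

A projective variety and its Chow form have the same degree. We examine what becomes of this equality when projective space is replaced by a Grassmannian. Fix $k<r<n$ and an irreducible variety $\V\subset\Gr(k,n)$ of dimension $k(r-k)-1$. Pratt and Sturmfels \cite{PS} introduced the locus $\CL_\V\subset \Gr(k+n-r,n)$ of subspaces that contain a member of $\V$. When this is a hypersurface, its irreducible equation is the {\em Chow-Lam form} ${\rm CL}_\V$.

The main theorem of their paper \cite[Theorem 3.5]{PS} equates the degree of ${\rm CL}_\V$ with the {\em Chow-Lam degree} $\lambda(\V)$. This is the coefficient in $[\V]$ of the Schubert class indexed by $\{r-k,r-k+2,\ldots,r\}$. That statement requires a correction. A general point of $\CL_\V$ may contain several members of $\V$. Calling their number the {\em multiplicity} $\mu(\V)$, we have
\begin{equation}\label{eq:degree}
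\lambda(\V)\,=\,\mu(\V)\cdot\deg({\rm CL}_\V).
\end{equation}

\begin{example}[Lines on a quadric threefold]\label{ex:quadric}
Let $k=2$, $r=4$, $n=5$, and let $\V\simeq\PP^3$ be the variety of lines on the quadric $x_1^2+\cdots+x_5^2=0$. Its class is $4\sigma_{21}$, so $\lambda(\V)=4$. A plane contains such a line if and only if the quadratic form is degenerate on it. Hence
$$ {\rm CL}_\V\,=\,\sum_{i<j}p_{ij}^2 $$
in primal Pl\"ucker coordinates. The degree is two, and $\mu(\V)=2$ counts the lines in a singular conic. Yet the form determines $\V$: a line is in $\V$ if and only if all planes through it are in~$\CL_\V$.
\end{example}

\begin{example}[Cones and cubics]
Let $\V\subset\Gr(2,4)$ be the ruling of the cone over a plane curve of degree $d$. Then $\CL_\V$ consists of the planes through the vertex. So ${\rm CL}_\V$ is linear, while $\lambda(\V)=\mu(\V)=d$. Here the form has forgotten the curve.

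Next fix a smooth cubic threefold $X\subset\Gr(4,5)\simeq\PP^4$. Its lines form a surface $\V\subset\Gr(3,5)$ with $\CL_\V=X$. Six of them pass through a general point, and (\ref{eq:degree}) reads $18=6\cdot 3$.
\end{example}

Formula (\ref{eq:degree}) is easy, and the analogous factor for positroid varieties already appears in Lam's work \cite{Lam}. The goal of this article is to control $\mu(\V)$. The cones show that no bound holds for all $\V$. We prove that their loss of information is the only obstruction. Pratt and Ranestad \cite{PR} defined the scheme that is {\em recovered} from ${\rm CL}_\V$. If $\V$ is a component of that scheme, then $\mu(\V)\le k^{30k^2}$, regardless of $n$, $r$ and the degree of $\V$. If it is not, then varieties with the same Chow-Lam form have unbounded multiplicity. For generically reduced components we find the order of growth. The largest multiplicity $M(k)$ among these satisfies
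$$ 2^{k^2/25}\,\le\, M(k)\,\le\, 2^{5k^2}\qquad\hbox{for all large } k. $$

The closest earlier result is due to Landsberg \cite{La2}: if finitely many lines pass through a general point of a $k$-fold, then there are at most $k!$ of them. This concerns the case $r=k+1$, $n=k+2$. Hwang \cite{Hw} obtained bounds for curves of higher degree, which depend on the dimension of the variety. Questions on linear subspaces of hypersurfaces that are uniform in the number of variables were studied in \cite{KP}, for hypersurfaces of fixed degree.

Section \ref{sec2} sets up multiplicities in arbitrary dimension and states our main result, Theorem~\ref{thm:main}. In Section \ref{sec3} we find the degree of ${\rm CL}_\V$ for every family of lines. Section \ref{sec4} proves an osculation lemma and derives the bound $k^{30k^2}$. In Section \ref{sec5} we reduce the count to equations that are quadratic in most unknowns. Section \ref{sec6} constructs varieties of large multiplicity.

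\section{Multiplicities and Recovery}\label{sec2}

All varieties are complex and irreducible. We fix $1\le k<r<n$ and abbreviate
$$ m=r-k,\qquad e=n-r,\qquad \GG=\Gr(k+e,n),\qquad \Omega_Q=\{P\in\GG : Q\subset P\}. $$
For a variety $\V\subset\Gr(k,n)$ of any dimension, let $\Phi_\V=\{(Q,P): Q\in\V,\,P\in\Omega_Q\}$. This is irreducible, and $\CL_\V$ is its image in $\GG$. We call $\V$ {\em non-degenerate} if $\Phi_\V\to\CL_\V$ is generically finite, and then $\mu(\V)$ is the degree of this map. Otherwise we set $\mu(\V)=0$.

For $I=\{i_1<\cdots<i_k\}$, let $\mathcal S_I$ be the Schubert variety of all $Q$ with $\dim(Q\cap\CC^{i_t})\ge t$ for all $t$. We write $[\V]=\sum_I\delta_I(\V)[\mathcal S_I]$. The following is modeled on \cite{Lam}.

\begin{proposition}[Degree Formula]
We have
$$ \mu(\V)\cdot[\CL_\V]\,=\sum_{I\subset\{1,\ldots,r\}}\delta_I(\V)\,[\mathcal S_{I\cup\{r+1,\ldots,n\}}]. $$
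If $\dim\V=km-1$, then $\V$ is non-degenerate exactly when $\lambda(\V)>0$, and then (\ref{eq:degree}) holds.
\end{proposition}

\begin{proof}
The left side arises by pulling $[\V]$ back to the flag variety and pushing it forward to $\GG$. By linearity, we may take $\V=\mathcal S_I$. If $i_k\le r$, then a general $P\in\Omega_Q$ satisfies $P\cap\CC^r=Q$, so $\Phi_\V$ maps birationally onto $\mathcal S_{I\cup\{r+1,\ldots,n\}}$. If $i_k>r$, then $\dim(P\cap\CC^{i_k})>k$. The last vector of an adapted basis of $Q$ can move in this space, so $\mu(\V)=0$. In dimension $km-1$ the sum has one term, namely $\lambda(\V)$ times the hyperplane class.
\end{proof}

For a variety $X\subset\GG$, let $\W_X$ be the closed subscheme of $\Gr(k,n)$ defined by the condition $\Omega_Q\subset X$. For a Chow-Lam hypersurface, this is the recovered scheme of \cite[Section 2]{PR}. Its equations are the coefficients of ${\rm CL}_\V(Q+K)$, viewed as a polynomial in $K\in\Gr(e,n)$.

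We call $\V$ {\em recoverable} if it is non-degenerate and is an irreducible component of $\W_X$ for $X=\CL_\V$. It is {\em strongly recoverable} if, in addition, $\W_X$ is reduced at a general point of $\V$. Both properties always hold for classical Chow forms; see \cite[Section 2]{PR}.

\begin{theorem}\label{thm:main}
Let $\V_1,\ldots,\V_t\subset\Gr(k,n)$ be distinct recoverable varieties with the same Chow-Lam locus, of any codimension, and set $\mu=\mu(\V_1)+\cdots+\mu(\V_t)$.
\begin{itemize}
\item[(a)] We have $\mu\le k^{30k^2}$ and $\mu\le (ke)!$.
\item[(b)] If the $\V_i$ are strongly recoverable, then $\log_2\mu\le 4k^2+O(k^{3/2}\log k)$. The implied constant is absolute.
\item[(c)] For all large $k$ and all $m\ge1$, there exist $n$ and a strongly recoverable $\V\subset\Gr(k,n)$ of dimension $km-1$ with $\log_2\mu(\V)\ge k^2/25$. For $e=1$ and all $k\ge3$, $m\ge1$, there is a strongly recoverable $\V$ of dimension $km-1$ with $\mu(\V)=k!$.
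\end{itemize}
\end{theorem}

Our method also gives a statement that needs no hypothesis on recovery.

\begin{corollary}\label{cor:all}
Let $\V\subset\Gr(k,n)$ be non-degenerate of dimension $km-1$. Some variety $\V'\subset\Gr(k,n)$ with the same Chow-Lam form satisfies $\lambda(\V')\le k^{30k^2}\deg({\rm CL}_\V)$. If $\V$ is not recoverable, then $\lambda$ is unbounded on the varieties with that Chow-Lam form.
\end{corollary}

\begin{remark}
By (a), only boundedly many recoverable varieties share a Chow-Lam form. The multi-Segre example in the arXiv version of \cite{PR} might suggest otherwise. However, the common locus given there lies in $\Gr(n-1,n)$, that is, $m=1$. With more than two factors those families have dimension larger than $k$, so they are degenerate for $m=1$.
\end{remark}

We now fix coordinates. Write $\CC^n=E^*\oplus\CC^m$, where $\dim E=k+e$. A point $x\in E^m=E\otimes\CC^m$ is a linear map $E^*\to\CC^m$, and its graph $P_x$ is a point of $\GG$. This is an affine chart. A subspace $Q\in\Gr(k,P_x)$ corresponds to the annihilator $\Lambda\in\Gr(e,E)$ of its image in $E^*$. Then $\Omega_Q$ meets the chart in the affine space $x+\Lambda^m$.

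Let $X\subset\GG$ be a variety that meets the chart. We assume $X\ne\GG$, since $\GG$ is not the Chow-Lam locus of a recoverable variety. A subspace $\Lambda\subset E$ is {\em null} at $x$ if $x+\Lambda^m\subset X$. The null subspaces of codimension $k$ form the closed set $F_x\simeq\W_X\cap\Gr(k,P_x)$.

\begin{lemma}\label{lem:isolated}
Let $X$ be the common locus in Theorem \ref{thm:main}, and let $x\in X$ be general. The members $Q\subset P_x$ of the $\V_i$ give $\mu$ distinct isolated points of $F_x$. Each pair $(Q,P_x)$ is a general point of its incidence variety $\Phi_{\V_i}$.
\end{lemma}

\begin{proof}
Since $\dim\Phi_{\V_i}=\dim X$, no proper closed subset of $\Phi_{\V_i}$ dominates $X$. In particular, $Q$ lies on only one component of $\W_X$.
\end{proof}

We use two standard forms of B\'ezout's Theorem; see \cite[Chapter 12]{Ful}. Polynomials of degree $\le d$ on $\CC^N$ define a set with at most $d^N$ irreducible components. Polynomials of degree $\le d_1$ in $N_1$ unknowns and degree $\le d_2$ in $N_2$ further unknowns have at most
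\begin{equation}\label{eq:bezout}
\binom{N_1+N_2}{N_1}\,d_1^{N_1}d_2^{N_2}
\end{equation}
isolated common zeros. In both cases the number of polynomials is arbitrary.

\section{Lines and Quadrics}\label{sec3}

For $k=2$, the cone and the quadric of the Introduction are the prototypes of all exceptions.

\begin{theorem}\label{thm:lines}
Let $\V\subset\Gr(2,n)$ be non-degenerate of dimension $2m-1$. Then ${\rm CL}_\V$ has degree $\lambda(\V)$, unless one of the following holds.
\begin{itemize}
\item[(i)] All lines in $\V$ meet a variety $Z\subset\PP^{n-1}$ of dimension $m-1$. Here ${\rm CL}_\V$ is the Chow form of $Z$, and its degree is $\deg Z$.
\item[(ii)] $\V$ is the variety of lines on a quadric hypersurface $Z$ of rank $\ge5$ in a subspace $\PP^{m+2}$. Here $\lambda(\V)=4$ and ${\rm CL}_\V$ has degree $2$.
\end{itemize}
\end{theorem}

The first step in the proof is the conormal argument for coisotropic hypersurfaces in \cite[Section 4.3]{GKZ}. Pratt \cite{Pr} has extended that theory to higher rank.

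\begin{proof}
Suppose $\mu(\V)\ge2$. Let $P$ be general in $X=\CL_\V$, and let $Q_1\ne Q_2$ be members of $\V$ in $P$. The conormal vector of $X$ at $P$ is a map $\psi:\CC^n/P\to P$. It annihilates $T_P\Omega_{Q_i}=\Hom(P/Q_i,\CC^n/P)$, so its image lies in $Q_1\cap Q_2$. Hence $\psi=z\otimes y$, where $z=z(P)$ is the point $Q_1\cap Q_2$ and $y$ is a linear form vanishing on $P$.

Let $Z$ be the closure of the set of points $z(P)$, and let $d=\dim Z$. Write $T_z\subset\CC^n$ for the affine tangent space at a smooth point $z\in Z$. When $P$ moves in $X$, we have $y(\dot z)=\langle\psi,\dot P\rangle=0$. By generic smoothness, this gives
\begin{equation}\label{eq:tangent}
P+T_{z(P)}\,\ne\,\CC^n .
\end{equation}
We now fix a general $Q\in\V$ and let $P$ vary in $\Omega_Q$.

Suppose first that $z=z(P)$ is constant. The space $P/Q$ is general of codimension $m$ in $\CC^n/Q$. So (\ref{eq:tangent}) forces $\dim(T_z+Q)/Q\le m-1$, and therefore $P\cap(T_z+Q)=Q$. If $Q\subset T_z$, then $Q=P\cap T_{z(P)}$ is determined by $P$, contrary to $\mu(\V)\ge2$. Hence $Q\cap T_z=z$ and $d\le m-1$. All members of the hypersurface $X$ meet $Z$, so $d=m-1$. This is case (i).

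Suppose next that $z(P)$ moves on $Q$. Then the lines of $\V$ lie on $Z$ and cover it. Those through a general $z$ form a set $\Gamma_z\subset\PP(T_z/z)=\PP^{d-1}$ of pure dimension $2m-d$. Thus $d\ge m+1$. For each $z\in Q$ that is smooth on $Z$, the set of $P\in\Omega_Q$ with $P+T_z\ne\CC^n$ is empty or has codimension $d-m$. By (\ref{eq:tangent}), the union of these sets is dense. Hence $d=m+1$, and $T_z$ varies along $Q$, so $Z$ is not linear.

Now $\Gamma_z$ is a hypersurface in $\PP^m$. It contains $Q_1$ and $Q_2$. It does not contain the pencil they span, because $P$ contains only finitely many members of $\V$. So $\deg\Gamma_z\ge2$. A general linear section of $Z$ of dimension two is therefore an irreducible non-planar surface with two lines through its general point. Such a doubly ruled surface is a smooth quadric. Thus $Z$ is a quadric of rank $\ge4$ in a $\PP^{m+2}$. If the rank is $4$, then each line on $Z$ lies in a member of one of two pencils of $m$-planes. As $\V$ is irreducible, one pencil serves for all its lines, and $\Gamma_z$ would be a hyperplane. So the rank is $\ge5$. The lines on $Z$ then form an irreducible variety of dimension $2m-1$, which must be $\V$. This is case (ii).

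It remains to check the degrees. In (i), the hypersurface $\CL_\V$ lies in the Chow hypersurface of $Z$, so they agree. In (ii), $\V$ has class $4\sigma_{21}$ in $\Gr(2,m+3)$, so $\lambda(\V)=4$. A general plane in $\PP^{m+2}$ through a general line of $Z$ cuts $Z$ in two distinct lines, so $\mu(\V)=2$.
\end{proof}

\begin{remark}
If $\V$ is a linear section of $\Gr(2,n)$, then it contains the pencil spanned by any two incident members. So $\mu(\V)\le 1$ by the first paragraph of the proof. This confirms the degrees of the Chow-Lam forms of rank two positroids in \cite[Section 4]{PS}.
\end{remark}

\section{From Osculation to Uniform Bounds}\label{sec4}

The equations of $F_x$ involve three unbounded quantities: the degree of $X$, the number $m$, and the number $e$. We first remove the dependence on the degree and on $m$.

Let $\mathcal I$ be the ideal of $X$ in the chart $E^m$. For $f\in\mathcal I$ and $x\in X$, we expand $f(x+v)=\sum_i f_i(v)$ into homogeneous parts. If $\Lambda$ is not null at $x$, its {\em contact} is the largest $j\ge0$ such that $f_0,\ldots,f_j$ vanish on $\Lambda^m$ for all $f\in\mathcal I$. The {\em rank} of $v\in E^m$ is the dimension of the span of its entries. Linear maps on $\Lambda$ act on $\Lambda^m$ entrywise.

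The next lemma extends Landsberg's osculation theorems \cite{La1,La2}, which treat $m=1$. We follow his idea of differentiating the contact conditions as $x$ moves.

\begin{lemma}[Osculation]\label{lem:osc}
Let $x\in X$ be general. For every $\Lambda\in\Gr(e,E)$ that is not null at $x$, the contact $j$ is at most $k^2$, and some $f_{j+1}$ is nonzero at a point of $\Lambda^m$ of rank $\le k+1$. Moreover, the subspaces of contact $j$ form a set of codimension at least $j$ in $\Gr(e,E)$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear, so let $j\ge1$. The pairs $(x,\Lambda)$ of contact $j$ form a locally closed set, and only finitely many $j$ occur. We partition these sets into smooth strata. After shrinking $X$, it is smooth, and every stratum maps submersively to it.

Fix $(x,\Lambda)$ and a complement $C$ of $\Lambda$ in $E$. Nearby subspaces are graphs of maps $u\in\Hom(\Lambda,C)$. For $(x',u)$ in the stratum, the polynomial $f(x'+v+uv)$ in $v\in\Lambda^m$ has no terms of degree $\le j$. Let $g_i(v)$ be the differential of $f_{i+1}$ at $v$, a linear form on $E^m$. Differentiating along a tangent vector $(\xi,\eta)$ to the stratum gives
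\begin{equation}\label{eq:diff}
g_i(v)\,\xi+g_{i-1}(v)(\eta v)\,=\,0\qquad\hbox{for }1\le i\le j.
\end{equation}
Choose a linear lift $\xi\mapsto(\xi,\eta_\xi)$ of $T_xX$, and extend $\xi\mapsto\eta_\xi$ linearly to $E^m$. Define an endomorphism $A_v$ of $E^m$ by $A_v\xi=-\eta_\xi v$. It is linear in $v$. We claim that
\begin{equation}\label{eq:shift}
g_i(v)\,\xi\,=\,g_{i-t}(v)\,A_v^t\,\xi\qquad\hbox{for }f\in\mathcal I,\ \xi\in\Lambda^m,\ 0\le t\le i\le j.
\end{equation}
Assume this for some $t<j$. Then $g_0A_v^t\xi=\partial_\xi f_{t+1}(v)=0$ for all $f$, so $A_v^t\xi\in T_xX$. Applying (\ref{eq:diff}) to this vector proves (\ref{eq:shift}) for $t+1$.

Choose $f$, and $\xi\in\Lambda^m$ of rank one, such that $h=\partial_\xi f_{j+1}$ is nonzero on $\Lambda^m$. By (\ref{eq:shift}), $h$ is the lowest term of the power series $H(v)=g_0(1-A_v)^{-1}\xi$. Setting $\zeta=(1-A_v)^{-1}\xi$, we find
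$$ dH_v(w)\,=\,-g_0(1-A_v)^{-1}(\eta_\zeta w)\qquad\hbox{for } w\in\Lambda^m. $$
The map $\eta_\zeta$ has rank $\le k$. Hence the gradient of $H$, written as an $e\times m$ matrix, has rank $\le k$. Passing to lowest terms, the gradient of $h$ has rank $\le k$ everywhere.

We deduce that $h$ is nonzero at some matrix of rank $\le k$. Suppose not. The forms of degree $j$ that vanish on those matrices and have gradient of rank $\le k$ then make up a nonempty projective set, stable under ${\rm GL}_e\times{\rm GL}_m$. By Borel's Fixed Point Theorem, it contains a highest weight vector. This is a product $\Delta_1^{b_1}\cdots\Delta_l^{b_l}$ of leading principal minors, with $b_l>0$. At the diagonal matrix with $l$ leading ones, it is nonzero and its gradient has rank $l$. So $l>k$ and $l\le k$, a contradiction.

Fix $v$ of rank $\le k$ with $h(v)\ne0$. Then $f_{j+1}$ is nonzero somewhere on $v+\CC\xi$, where the rank is $\le k+1$. Consider the matrix with entries $g_{i-1}(v)A_v^t\xi$ for $1\le i,t\le j$. By (\ref{eq:shift}), the entry is $0$ for $i+t\le j$, and it is $h(v)$ for $i+t=j+1$. So this matrix is invertible. The vectors $A_v^t\xi$ lie in $\{\eta v:\eta\in\Hom(\Lambda,C)\}$, which has dimension $k\cdot{\rm rank}(v)\le k^2$. Hence $j\le k^2$, and the $j$ linear forms $\eta\mapsto g_{i-1}(v)(\eta v)$ are independent. By (\ref{eq:diff}) for tangent vectors $(0,\eta)$, they vanish on the tangent space to the fiber of the stratum over $x$.
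\end{proof}

We next remove the dependence on $e$, by describing each null subspace with few parameters. The differential of a polynomial $h$ on $E^p$ has components $d_1h,\ldots,d_ph$ with values in $E^*$.

\begin{proposition}\label{prop:count}
Let $\mathcal F$ be a vector space of polynomials of degree $\le D$ on $E^p$. Call $\Lambda\subset E$ a {\em solution} if $\mathcal F$ vanishes on $\Lambda^p$. Let $F\subset\Gr(e,E)$ be the set of solutions of codimension $k$, and let $L$ be a linear subspace of Pl\"ucker space. The number of isolated points of $F\cap L$ that lie in no larger solution is at most $D^k(kD)^{2k(2k+p)}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be this finite set of points, and let $C\subset E$ be a common complement of its members. Each general choice below is made once, and it serves for all $\Lambda\in\Sigma$.

{\em Step 1.} For each $\Lambda\in\Sigma$, we construct a basis $\gamma_1,\ldots,\gamma_k$ of $C^*$ and polynomials $h_1,\ldots,h_k$ that vanish on $\Lambda^p$. Suppose that $\gamma_1,\ldots,\gamma_{i-1}$ are known, with common kernel $C_i\subset C$. Since $\Lambda\oplus C_i$ is not a solution, a general $f^{(i)}\in\mathcal F$ is nonzero on $(\Lambda\oplus C_i)^p$. Let $o_i\in\{1,\ldots,D\}$ be the order of vanishing of this restriction along $\Lambda^p$. Contracting a general $\omega_i\in(\bigwedge^iC)^p$ with $\gamma_1\wedge\cdots\wedge\gamma_{i-1}$ gives a general $w_i\in C_i^p$. Set
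$$ h_i\,=\,\partial_{w_i}^{\,o_i-1}f^{(i)}. $$
Then $h_i$ vanishes on $\Lambda^p$, and $\partial_{w_i}h_i$ does not. So the forms $d_bh_i(v)$ with $v\in\Lambda^p$ lie in $\Lambda^\perp$, and one of them is nonzero on $C_i$. Let $\gamma_i$ be its restriction to $C$. After $k$ rounds, the forms $d_bh_i(v)$ span $\Lambda^\perp$.

{\em Step 2.} For $\Lambda'\subset\Lambda$, let $G(\Lambda')$ be the span of all $d_bh_i(v)$ with $v\in(\Lambda')^p$. We claim that $G(\Lambda')=\Lambda^\perp$ for general $\Lambda'$ of dimension $a=\min(e,p+k)$. Suppose not. Then $a=p+k$, and the generic dimension of $G(\Lambda')$ is the same for $\dim\Lambda'=t$ and $t+1$, for some $p\le t<a$. Exchanging one of $t$ general spanning vectors for another then leaves $G(\Lambda')$ unchanged. So $G(\Lambda')$ is independent of the general $t$-dimensional $\Lambda'$. As $t\ge p$, it contains $d_bh_i(v)$ for general $v\in\Lambda^p$. Hence it equals $\Lambda^\perp$, a contradiction.

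{\em Step 3.} Choose general $y_1,\ldots,y_a\in E$. For each $\Lambda$ there are unique $u_t\in C$ with $y_t+u_t\in\Lambda$, and these vectors span a general $\Lambda'$. Put
$$ \theta(\Lambda)=(\gamma_1,\ldots,\gamma_k,u_1,\ldots,u_a)\in\CC^N,\qquad N\le k(2k+p). $$
Fix one of the $D^k$ types $(o_1,\ldots,o_k)$, and regard $\theta$ as a vector of unknowns. If the entries of $v$ are constant linear combinations of the $y_t+u_t$, then $d_bh_i(v)$ is a polynomial map $\CC^N\to E^*$ of degree $\le kD$. Let $\ell_1,\ldots,\ell_k$ be general elements in the span of these maps. By Step 2, their values at $\theta(\Lambda)$ form a basis of $\Lambda^\perp$, for every $\Lambda\in\Sigma$ of this type.

On the open set where the $\ell_i(\theta)|_C$ are independent, the common kernel of the $\ell_i(\theta)$ defines a morphism $\kappa$ to $\Gr(e,E)$. By Cramer's rule, $\kappa(\theta)$ is the image of a matrix with entries of degree $\le k^2D$. Its Pl\"ucker coordinates also have degree $\le k^2D$. So $\kappa^{-1}(F\cap L)$ is defined in that open set by equations of degree $\le(kD)^2$, and it has at most $(kD)^{2N}$ components. Each $\Lambda\in\Sigma$ of our type has a nonempty preimage, which is open and closed in $\kappa^{-1}(F\cap L)$. The bound follows.
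\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
By Lemma \ref{lem:isolated}, it suffices to count the isolated points of $F_x$ for general $x$. If $k=1$, then $|F_x|\le1$, since a null hyperplane is the kernel of any nonzero $d_bf(x)$. Let $k\ge2$, $D=k^2+1$ and $p=k+1$. Let $\mathcal F$ be spanned by the polynomials $w\mapsto f_i(wB)$ on $E^p$, where $f\in\mathcal I$, $i\le D$, and $B$ is a $p\times m$ matrix. By Lemma \ref{lem:osc}, $F_x$ is the set of solutions of codimension $k$. An isolated solution lies in no larger one, for it could move there. Since $D\le k^3$, Proposition \ref{prop:count} gives $\mu\le k^{24k^2+11k}\le k^{30k^2}$.

For the second bound, take a chart $\CC^{ke}$ of $\Gr(e,E)$ that contains all isolated points of $F_x$. We claim that a subvariety $Z$ of codimension $c$ contains at most $\deg(Z)\,(ke)!/c!$ of them. This is clear for $c=ke$. If $c<ke$ and $Z$ contains such a point, then $Z\not\subset F_x$. By Lemma \ref{lem:osc}, a general point of $Z$ has contact $j\le c$. Some coefficient of $f_{j+1}(v+uv)$ is then a polynomial of degree $\le c+1$ in $u$ that vanishes on $F_x$ but not on $Z$. The claim follows by B\'ezout's Theorem and descending induction. Now take $c=0$.
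\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $X=\CL_\V$, and let $k'\le k$ be the least codimension of a null subspace at a general $x\in X$. We work in $\Gr(k',n)$, keeping $X$ and $m$ fixed. Let $L$ be a general linear space in its Pl\"ucker space, of codimension equal to the generic dimension of $F_x$. For general $x$, the set $F_x\cap L$ is finite and nonempty. If $k'=1$, it is one point. If $k'\ge2$, then Lemma \ref{lem:osc} for $k'-1$ shows that its members lie in no larger solution. As above, there are at most $k^{30k^2}$ of them. Hence some component $\V''$ of $\W_X\cap L$ has Chow-Lam locus $X$ and $1\le\mu(\V'')\le k^{30k^2}$.

Choose a general $B\subset\CC^n$ of dimension $m+k-k'$. Let $\V'$ be the closure of the set of sums $Q'\oplus R$, where $Q'\in\V''$, $Q'\cap B=0$ and $R\in\Gr(k-k',B)$. The triples $(Q',R,P)$ with $Q'\oplus R\subset P$ form a variety that dominates $\Phi_{\V'}$. It is birational to $\Phi_{\V''}$, via $R=P\cap B$. Therefore $\CL_{\V'}=X$ and $1\le\mu(\V')\le\mu(\V'')$.

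If $\V$ is not recoverable, then $k\ge2$, and $\V$ lies in a component of $\W_X\subset\Gr(k,n)$ of dimension $km-1+\delta$ with $\delta\ge1$. Cut this component by $\delta$ general hypersurfaces of degree $d$. By Bertini's Theorem, we get a variety with Chow-Lam locus $X$ and multiplicity $\ge d^\delta$.
\end{proof}

\section{Quadratic Equations}\label{sec5}

The count in Section \ref{sec4} used $O(k^2)$ unknowns and equations whose degree is a power of $k$. In the strongly recoverable case, we now confine the high degrees to $O(k^{3/2})$ unknowns.

Let $\V$ be strongly recoverable, with $X=\CL_\V$ of codimension $c$. Fix $f\in\mathcal I^c$ whose entries generate $\mathcal I$ near a general point of $X$. Let $(Q,P_x)\in\Phi_\V$ be general, with null subspace $\Lambda$ and complement $C$. The tangent space to $\Gr(k,n)$ at $Q$ is $C^m\oplus\Hom(\Lambda,C)$, where $(\xi,\eta)$ moves the point $x+v$ with velocity $\xi+\eta v$. Consider the polynomial maps
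$$ \sigma_{\xi,\eta}:\Lambda^m\to\CC^c,\qquad v\,\mapsto\, df_{x+v}(\xi+\eta v). $$
As functions on $x+\Lambda^m$, they form a vector space $\mathcal N$ that depends only on $Q$. We have $\sigma_{\xi,\eta}=0$ if and only if $(\xi,\eta)$ lies in $T_Q\W_X=T_Q\V$. Since $\Phi_\V\to X$ is \'etale at our point, $(\xi,\eta)\mapsto\xi$ is an isomorphism from $T_Q\V$ to $T_xX\cap C^m$. This gives an isomorphism
\begin{equation}\label{eq:iso}
\Hom(\Lambda,C)\,\to\,\mathcal N_0=\{\sigma\in\mathcal N:\sigma(0)=0\},\qquad \eta\mapsto\sigma_{0,\eta}.
\end{equation}
Let $\LL=\bigoplus_{j\ge1}\LL_j$ be the graded space spanned by the lowest terms of elements of $\mathcal N_0$. The first property below is the classical prolongation property of fundamental forms \cite{GH}.

\begin{lemma}\label{lem:L}
The space $\LL$ has the following two properties.
\begin{itemize}
\item[(1)] $\partial_w\LL_j\subset\LL_{j-1}$ for all $j\ge2$ and $w\in\Lambda^m$.
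\item[(2)] For every subspace $\Lambda'\subset\Lambda$, the restriction of $\LL$ to $(\Lambda')^m$ has dimension $\le k\dim\Lambda'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $x$ is general on $\Omega_Q$, the elements of $\mathcal N$ that vanish to order $\ge j$ at $v=tw$ form a vector bundle near $t=0$. Extend a given element $\sigma_0$ to a section $\sigma_t$. Differentiating $\sigma_t(tw+v)=O(|v|^j)$ gives $\partial_w\sigma_0=-\dot\sigma_0+O(|v|^j)$, with $\dot\sigma_0\in\mathcal N$. This proves (1).

The restriction of $\sigma_{0,\eta}$ to $(\Lambda')^m$ depends only on $\eta|_{\Lambda'}$. These restrictions thus form a space of dimension $\le k\dim\Lambda'$. Its space of lowest terms has the same dimension, and it contains the restriction of $\LL$. This proves (2).
\end{proof}

For the rest of this section, we set $s=\lceil\sqrt{6k}\,\rceil+2$ and $D=k(s+2)$.

\begin{lemma}\label{lem:borel}
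Let $\Lambda'\subset\Lambda$ be general of dimension $\min(e,s)$. No nonzero element of $\LL$ vanishes to order three along $(\Lambda')^m$. Moreover, $\LL_j=0$ for $j>D$.
\end{lemma}

\begin{proof}
The first claim is trivial for $e\le s$. Suppose that $e>s$ and that it fails. By semicontinuity, it fails for every $\Lambda'$ of dimension $s$. This failure, and the two properties in Lemma \ref{lem:L}, are closed ${\rm GL}(\Lambda)$-invariant conditions on graded subspaces with a given Hilbert function. By Borel's Fixed Point Theorem, we may assume that $\LL$ is Borel-fixed. Write points of $\Lambda^m$ as matrices with rows $v_1,\ldots,v_e\in\CC^m$. Then $\LL$ is spanned by elements that are homogeneous in each row, and it is stable under the polarizations $\Pi_{ij}=\sum_bv_{ib}\,\partial/\partial v_{jb}$ for $i<j$.

Some such element has degree $\ge3$ in the rows $v_{s+1},\ldots,v_e$. By (1), we can differentiate it to obtain a nonzero cubic $\phi\in\LL$ of multidegree $\epsilon_a+\epsilon_b+\epsilon_l$, where $s<a\le b\le l$ and $\epsilon_i$ is the degree of $v_i$. The operator $\Pi_{ij}$ is injective on forms that do not involve $v_i$ and have positive degree in $v_j$, as one sees by substituting $v_i=v_j$. For $i<j\le s$ and $j<t\le l$, the cubic $\Pi_{tl}\Pi_{jb}\Pi_{ia}\phi$ is thus a nonzero element of $\LL$ of multidegree $\epsilon_i+\epsilon_j+\epsilon_t$. (For $t=l$ we omit $\Pi_{tl}$.) These cubics are independent, and they involve only the first $l$ rows. Since $(s-1)(s-2)>6k$, their number is
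$$ \binom s3+(l-s)\binom s2\,>\,ks+(l-s)k\,=\,kl. $$
This contradicts (2), and the first claim is proved.

Return to the original $\LL$, and let $0\ne\phi\in\LL_j$. By the first claim, $\phi$ has a monomial that involves at most two rows beyond those of $\Lambda'$. So $\phi$ is nonzero on $(\Lambda'')^m$ for some $\Lambda''$ of dimension $\le s+2$. By (1), the restriction of $\LL$ to $(\Lambda'')^m$ is nonzero in each degree $1,\ldots,j$. Now (2) gives $j\le D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Let $\Sigma$ be the set of $\mu$ null subspaces in Lemma \ref{lem:isolated}, with common complement $C$. Choose general $y_1,\ldots,y_e\in E$, and represent a subspace by its basis $y_i+u_i$ with $u_i\in C$. For each $\Lambda\in\Sigma$ this is a general basis. Expand
$$ f\Bigl(x+\sum_{i=1}^e(y_i+u_i)\otimes v_i\Bigr)\,=\,\sum_\alpha c_\alpha(u)\,v^\alpha . $$
Call $v^\alpha$ {\em admissible} if it has total degree $\le D$ and degree $\le2$ in the rows $v_i$ with $i>s$. Let $\mathcal R$ be the system of equations $c_\alpha(u)=0$ for admissible $\alpha$. They have degree $\le D$ in the $u_i$ with $i\le s$, and degree $\le2$ in the others. The derivative of $c_\alpha$ at $\Lambda\in\Sigma$ in the direction $\eta$ is the coefficient of $v^\alpha$ in $\sigma_{0,\eta}$. By (\ref{eq:iso}) and Lemma \ref{lem:borel},
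\begin{equation}\label{eq:adm}
\hbox{$\sigma_{0,\eta}$ contains an admissible monomial whenever $\eta\ne0$.}
\end{equation}
Hence the points of $\Sigma$ are isolated solutions of $\mathcal R$.

Suppose $e>s+k$. We shall eliminate the $u_i$ with $i>s+k$. Fix $\Lambda\in\Sigma$, and let $\Lambda'$ be spanned by its first $s$ basis vectors. For $w\in\Lambda$, expand the entries of $d_bf(x+v'+w\otimes z)$ as polynomials in $v'\in(\Lambda')^m$ and $z\in\CC^m$. Let $G(w)\subset\Lambda^\perp$ be the span, over all $b$, of the coefficients of monomials that have total degree $<D$ and degree $\le1$ in $z$. The spaces $G(w)$ together span $\Lambda^\perp$. Otherwise they annihilate some nonzero $\gamma\in C$. Let $\eta$ send the last basis vector of $\Lambda$ to $\gamma$ and the others to $0$. Then
$$ \sigma_{0,\eta}(v)\,=\,\sum_{b=1}^m d_bf(x+v)(\gamma)\cdot v_{eb} $$
has no admissible monomial, contrary to (\ref{eq:adm}).

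A general $w$ therefore enlarges any proper subspace of $\Lambda^\perp$ when we add $G(w)$. So the $k$ spaces $G(y_i+u_i)$ with $s<i\le s+k$ already span $\Lambda^\perp$. The coefficients that span them are polynomials of degree $\le D$ in $u'=(u_1,\ldots,u_s)$ and degree $\le1$ in $u''=(u_{s+1},\ldots,u_{s+k})$. Taking $k$ general combinations, we obtain a linear map $\ell(u',u''):E\to\CC^k$ with the same degree bounds. At each $\Lambda\in\Sigma$, its kernel is $\Lambda$.

Introduce an unknown $T\in\Hom(\CC^k,C)$, impose $T\circ\ell|_C={\rm id}$, and substitute $u_i=-T\ell(y_i)$ into $\mathcal R$ for $i>s+k$. The new system has degree $\le3D$ in the $sk$ unknowns $u'$, and degree $\le4$ in the $2k^2$ unknowns $(u'',T)$. Its solutions map injectively to those of $\mathcal R$, and the image contains $\Sigma$. So it has at least $\mu$ isolated solutions. By (\ref{eq:bezout}),
$$ \mu\,\le\,\binom{sk+2k^2}{sk}\,(3D)^{sk}\,4^{2k^2}. $$
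For $e\le s+k$, this bound follows by applying (\ref{eq:bezout}) to $\mathcal R$ itself. Its logarithm to base $2$ is $4k^2+O(k^{3/2}\log k)$.
\end{proof}

\section{Fano Varieties and Beyond}\label{sec6}

We now construct varieties of large multiplicity. The cubic threefold serves as our model.

\begin{proposition}\label{prop:fano}
Let $Y\subset\PP^N$ be a smooth variety of dimension $e+k-1<N$. Let $F$ be a $(k-1)$-dimensional projective variety of $e$-planes on $Y$ whose general member $L$ has $h^0(N_{L/Y})=k-1$. Suppose that $\mu\ge1$ members pass through a general point of $Y$. For every $m\ge1$, there is a strongly recoverable $\V\subset\Gr(k,k+m+e)$ of dimension $km-1$ with $\mu(\V)=\mu$.
\end{proposition}

\begin{proof}
Let $m=1$, so that $\GG\simeq\PP^{e+k}$ and the $\Omega_Q$ are its $e$-planes. Fix a general $L\in F$, and then a general linear projection $\pi:Y\to\PP^{e+k}$. This is finite and birational onto a hypersurface $X$, and it is an isomorphism over a general point of $\pi(L)$. The images of the planes in $F$ form a variety $\V$ with $\CL_\V=X$ and $\mu(\V)=\mu$.

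Meeting a given tangent space of $Y$ is a condition of codimension two on the center of $\pi$. So $N_{L/Y}$ is a subbundle of $N_{\pi(L)/\PP^{e+k}}$ outside a set of codimension $\ge2$ in $L$. A tangent vector to $\W_X$ at $\pi(L)$ is a section of the second bundle that lies generically in the first. By Hartogs' Theorem, it is a section of $N_{L/Y}$. That tangent space thus has dimension $k-1=\dim\V$, and $\V$ is strongly recoverable.

To pass from $m$ to $m+1$, fix a surjection $\CC^{n+1}\to\CC^n$. The subspaces on which it is injective form vector bundles over $\Gr(k,n)$ and $\Gr(k+e,n)$. Let $\hat\V$ and $\hat X$ be the closures of the preimages of $\V$ and $X$. Then $\dim\hat\V=\dim\V+k$. If $\hat P$ lies over $P$, then $\Gr(k,\hat P)$ maps isomorphically to $\Gr(k,P)$. Hence $\CL_{\hat\V}=\hat X$ and $\mu(\hat\V)=\mu(\V)$. The maps $\Omega_{\hat Q}\dashrightarrow\Omega_Q$ are smooth and surjective on their domains. So $\W_{\hat X}$ restricts on the vector bundle to the scheme-theoretic preimage of $\W_X$, and $\hat\V$ is strongly recoverable.
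\end{proof}

We need a result of Debarre and Manivel \cite[Th\'eor\`eme 2.1]{DM}. Let $Y\subset\PP^N$ be a general complete intersection of degrees $d_1,\ldots,d_a\ge2$, and set $\delta=(e+1)(N-e)-\sum_i\binom{d_i+e}{e}$. If $\delta>0$ and $N>2e+a$, then the Fano scheme of $e$-planes on $Y$ is smooth and connected of dimension $\delta$. In particular, $h^0(N_{L/Y})=\delta$ for all these planes.

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
For the second claim, let $Y\subset\PP^{k+1}$ be a general hypersurface of degree $k\ge3$, and let $e=1$. Then $\delta=k-1$. The lines through a general point are cut out by general forms of degrees $1,2,\ldots,k$. Proposition \ref{prop:fano} applies with $\mu=k!$.

For the first claim, write $k-1=10(e+1)+z$ with $0\le z\le9$. Let $Y\subset\PP^{11e+30}$ be the intersection of $20$ general quadrics. Here $\delta=10(e+1)$ and $\dim Y=e+\delta$. We apply Proposition \ref{prop:fano} to the Segre product $Y\times\PP^z$ and the planes $L\times\{{\rm point}\}$, whose normal bundle is $N_{L/Y}\oplus\mathcal O^z$. We must estimate the number $\mu$ of $e$-planes through a general $y\in Y$.

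These planes correspond to the $e$-dimensional subspaces of $T_yY\simeq\CC^{e+\delta}$ on which $20$ general quadratic forms vanish. Writing $S$ for the tautological bundle, we get
$$ \mu\,=\int_{\Gr(e,e+\delta)}c_{\rm top}({\rm Sym}^2S^*)^{20},\qquad c_{\rm top}({\rm Sym}^2S^*)\,=\,2^e\prod_it_i\,\prod_{i<j}(t_i+t_j), $$
where the $t_i$ are the Chern roots of $S^*$. The last product is the character of the irreducible representation $R$ with highest weight $(e-1,\ldots,1,0)$. It has dimension $2^{\binom e2}$, and it is self-dual for ${\rm SL}_e$. The integral extracts the coefficient of the rectangular Schur polynomial. Hence
$$ \mu\,=\,2^{20e}\dim(R^{\otimes20})^{{\rm SL}_e}\,=\,2^{20e}\sum_\nu a_\nu^2, $$
where $a_\nu$ is the multiplicity of the irreducible representation $R_\nu$ in $R^{\otimes10}$.

The partitions $\nu$ that occur fit into an $e\times10e$ box, so there are at most $2^{11e}$ of them. A Riemann sum gives $\sum_{i<j}\ln\frac{j-i}{e}=\binom e2\bigl(-\frac32+o(1)\bigr)$, and $11\exp(3/2)<50$. For large $e$, Weyl's formula therefore yields
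$$ \dim R_\nu\,=\,\prod_{i<j}\frac{\nu_i-\nu_j+j-i}{j-i}\,\le\,\prod_{i<j}\frac{11e}{j-i}\,\le\,50^{\binom e2}. $$
Thus $\sum_\nu a_\nu\ge(1024/50)^{\binom e2}\ge20^{\binom e2}$. By the Cauchy-Schwarz inequality, $\mu\ge20^{e(e-1)}$. Since $e=k/10+O(1)$ and $20>2^4$, this exceeds $2^{k^2/25}$ for large $k$.
\end{proof}

One gap remains. A recoverable variety need not be strongly recoverable; a curve of tangent lines in \cite[Section 2]{PR} is an example. For such varieties we have proved $\log\mu(\V)=O(k^2\log k)$, and the factorial bound gives $O(k^2)$ when $e=O(k/\log k)$. We do not know whether the factor $\log k$ can be removed in all cases.

\end{document}
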